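\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=green]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Power convexity for complex Hessian equations]{Power convexity and its generic failure for complex Monge-Amp\`ere and Hessian equations in $\C^n$}
\author{Claude}
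\date{Autonomous unpublished manuscript}


\begin{abstract}
Zhang and Zhou proved that $-\sqrt{-u}$ is strictly convex when $u$ solves $\det(u_{i\bar j})=1$ with zero boundary values on a smooth, strictly convex domain in $\C^2$, and left the case $n\ge3$ open. We settle the question for all the equations $\sigma_k(u_{i\bar j})=1$, $2\le k\le n$. If $k=2$, then $-\sqrt{-u}$ is convex on every bounded convex domain in $\C^n$, and its Hessian is positive definite whenever $u$ is smooth. If $k\ge3$, then $u$ has a sublevel set that is not convex, and not even lineally convex, for an open and dense set of convex domains. In particular, power convexity for the complex Monge-Amp\`ere equation fails in every dimension $n\ge3$, even on smooth, strongly convex domains arbitrarily close to a ball in the Hausdorff distance.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main result}

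The study of power convexity goes back to a 1971 theorem of Makar-Limanov \cite{ML}: if $\Delta u=1$ in a bounded convex planar domain and $u=0$ on the boundary, then $-\sqrt{-u}$ is convex. Zhang and Zhou \cite{ZZ} recently found a counterpart in several complex variables. They considered the Dirichlet problem
\begin{equation}\label{eq:MA}
\begin{cases}
\det(u_{i\bar j})=1 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
on a bounded, smooth, strictly convex domain $\Omega\subset\C^2$, and showed that $-\sqrt{-u}$ is strictly convex for the plurisubharmonic solution $u$. In \cite[Remark 1.2]{ZZ} they left open whether power convexity holds in $\C^n$ for $n\ge3$.

We answer this question. It turns out that the answer is decided by the degree of the equation rather than by the dimension. We therefore study the complex Hessian equations
\begin{equation}\label{eq:main}
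\begin{cases}
\sigma_k(u_{i\bar j})=1 & \text{in }\Omega\subset\C^n,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\qquad 2\le k\le n,
\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. Problem \eqref{eq:MA} is the case $k=n$.

Let $\cK$ be the space of nonempty bounded convex domains in $\C^n$, with the Hausdorff distance $d_H$. Let $\cK^+$ be the dense subset of \emph{strongly convex} domains, that is, those with smooth boundary and positive principal curvatures. For $\Omega\in\cK^+$, problem \eqref{eq:main} has a unique admissible solution $u_\Omega\in C^\infty(\bar\Omega)$. For a general $\Omega\in\cK$, the solution $u_\Omega$ is the uniform limit of the solutions on approximating domains; see Section \ref{sec:sol}.

An open set in $\C^n$ is \emph{lineally convex} if each point of its complement lies on a complex affine hyperplane that misses the set. Convex open sets, and more generally $\C$-convex ones, are lineally convex \cite{APS}. Our main result is the following dichotomy.

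\begin{theorem}\label{thm:main}
Let $2\le k\le n$.
\begin{enumerate}
\item[(i)] Suppose $k=2$. Then $v=-\sqrt{-u_\Omega}$ is convex for every $\Omega\in\cK$. If $u_\Omega$ is a smooth admissible solution in the interior of $\Omega$, then $\nabla^2v>0$ in $\Omega$. This is the case for every $\Omega\in\cK^+$, and for every $\Omega\in\cK$ when $n=2$.
\item[(ii)] Suppose $k\ge3$. For every $\varepsilon>0$ there is an open and dense set $\mathcal B_\varepsilon\subset\cK$ with the following property: if $\Omega\in\mathcal B_\varepsilon$, then for some $c\in(-\varepsilon,0)$ the sublevel set $\{u_\Omega<c\}$ is not lineally convex, and hence not convex. The same is true if the right-hand side of \eqref{eq:main} is replaced by any fixed positive function $f\in C^\infty(\C^n)$.
\end{enumerate}
\end{theorem}

The theorem of Zhang and Zhou is contained in the case $k=n=2$ of part (i). Taking $k=n\ge3$ in part (ii) gives a negative answer to their question.

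\begin{corollary}\label{cor:MA}
Let $n\ge3$. Every bounded convex domain in $\C^n$ is a Hausdorff limit of smooth, strongly convex domains on which the solution $u$ of \eqref{eq:MA} has a nonconvex sublevel set. On these domains $\Psi\circ u$ is not convex for any strictly increasing function $\Psi$. In particular, $-\log(-u)$ and the powers $-(-u)^\alpha$, $\alpha>0$, are all nonconvex.
\end{corollary}

\begin{remark}
By Baire's theorem, for $k\ge3$ a generic convex domain has nonconvex sublevel sets at a sequence of levels tending to $0$. The Hausdorff topology cannot be replaced by the smooth one. Indeed, for a small smooth perturbation of the unit ball, the implicit function theorem shows that $u$ is $C^2$-close to a multiple of $|z|^2-1$, so $u$ is itself convex.
\end{remark}

\subsection{Previous works}

Three methods have shaped the subject. The first is the concavity maximum principle of Korevaar \cite{Ko}, with which Kennington \cite{Ke} extended Makar-Limanov's theorem to all dimensions. The second is the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}. The third is the constant rank theorem of Caffarelli and Friedman \cite{CF} and Korevaar and Lewis \cite{KL}, which Bian and Guan \cite{BG09,BG10} developed for general fully nonlinear equations.

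For the real equation $\sigma_2(\nabla^2u)=1$, the convexity of $-\sqrt{-u}$ was proved in $\R^3$ by Ma and Xu \cite{MX}, and again by Salani \cite{Sa}. Li, Ma, Qiu and Salani \cite{LMQS} have now proved it in all dimensions, using hyperbolic polynomials.

In the complex setting, Zhang and Zhou \cite{ZZ2} also treated the log-concavity of the Monge-Amp\`ere eigenfunction in $\C^2$. Chen, Hu and Sheng \cite{CHS} gave a second proof of the theorem of \cite{ZZ}. They observed that the quadratic form in their argument can have the wrong sign in dimension three. This obstructs the method but does not decide the question. By contrast, Hu and Sheng \cite{HS} showed that the potential of the complete K\"ahler-Einstein metric on a bounded strictly convex domain is convex in every dimension.

Chen, Li and Ma \cite{CLM} proved the log-concavity of the first eigenfunction of the complex $\sigma_2$ operator on strongly convex domains in $\C^n$. Their inverse convexity theorem (Lemma \ref{lem:inverse} below) is the algebraic input for Theorem \ref{thm:main}(i). Given that lemma, part (i) follows by the methods of \cite{ALL,Sa,BG10}, much as in the real case \cite{LMQS}. The principal new result of this paper is part (ii).

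Counterexamples are fewer. For semilinear equations, see Hamel, Nadirashvili and Sire \cite{HNS}, and Zhang \cite{Zh}, who uses slowly varying domains. The closest precedent for part (ii) is in \cite{LMQS}, where a uniformly convex domain in $\R^4$ is constructed on which the solution of the real equation $\sigma_3(\nabla^2u)=1$ has a nonconvex sublevel set. Qiu \cite{Qiu} found examples for the special Lagrangian equation in $\R^3$. He builds a local model from harmonic perturbations and transfers its midpoint defect to the exact solution by comparison, and our proof shares this general scheme. These works construct particular domains for real equations. We know of no earlier counterexample for \eqref{eq:MA} or \eqref{eq:main}, and of no earlier result showing that the failure is dense or that lineal convexity is lost.

\subsection{Strategy of the proof}

For $k=2$, we compare the convex hulls of the graphs of $\sqrt{-u}$ on two domains with the solution on their Minkowski combination. This gives a pointwise Brunn-Minkowski inequality, which contains the convexity of $v$. Strict convexity then follows from the constant rank theorem. No deformation of the domain is needed.

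For $k\ge3$, the construction takes place near one boundary point. We first approximate the given domain by one whose boundary contains a piece of the cylinder $\{t=|x|^2/2\}$, where $x=\re(z_1,\dots,z_{k-1})$ and $t=\re z_n$. We then engrave on this piece a ripple of height $\delta^2$ and wavelength $\delta$ in $x$, keeping the domain convex. The amplitude of the ripple varies along the flat direction $\im z_1$ on a scale $\ell$ with
\[
\delta\ll\ell\ll\sqrt\delta .
\]
The first inequality makes the amplitude a parameter $\tau$ in a problem on a half-space of $\R^k$. The second makes the ripple dominate whatever convexity the level sets had before.

In the half-space problem, let $\psi$ be the first variation of the solution in $\tau$. The convexity of the level sets in the $\tau$ direction is measured by a function $E$ that satisfies
\begin{equation}\label{eq:key}
LE=2f_0\,\sigma_2(\psi_{XX}),\qquad L\psi=0 .
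\end{equation}
Here $L$ is an elliptic operator with constant coefficients, $f_0>0$, and $\psi_{XX}$ is the tangential Hessian, a matrix of size $k-1$. When $k=2$ the right-hand side vanishes, so the positivity of $E$ on the boundary is inherited in the interior. When $k\ge3$, two crossing waves make $\sigma_2(\psi_{XX})$ change sign, and $E$ becomes negative at an interior point. Explicit barriers carry this defect over to the true solution.

Section \ref{sec:prelim} collects the notation and the basic properties of solutions. Sections \ref{sec:two} and \ref{sec:three} treat the cases $k=2$ and $k\ge3$, and can be read independently. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:proof}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Real form of the complex Hessian equation}

We identify $\C^n$ with $\R^{2n}$ through $(\re z,\im z)$, and write $\nabla^2u$ for the real Hessian. Let $Z$ be the $n\times2n$ matrix $(I,\,-\ii I)$. For a $2n\times2n$ matrix $H$, put
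\[
\cC(H)=ZHZ^*,\qquad F(H)=\sigma_k(\cC(H)).
\]
Then $\cC(\nabla^2u)=4(u_{i\bar j})$. If $u$ depends only on $\re z$, then $\cC(\nabla^2u)$ is its Hessian in those variables. The map $\cC$ preserves positive definiteness and semidefiniteness, and $\cC(p\otimes p)=(Zp)(Zp)^*$ with $|Zp|=|p|$ for $p\in\R^{2n}$.

Let $\Gamma_k$ be the open convex cone of Hermitian matrices with $\sigma_1,\dots,\sigma_k>0$. A $C^2$ function $u$ is \emph{admissible} at a point if $\cC(\nabla^2u)\in\Gamma_k$ there. We use the following standard facts \cite{CNS}.
\begin{itemize}
\item Adding a positive semidefinite matrix preserves $\Gamma_k$, and every positive semidefinite matrix of rank at least $k$ lies in $\Gamma_k$.
\item On $\Gamma_k$, the derivative of $\sigma_k$ is positive definite and $\sigma_k^{1/k}$ is concave. On $\partial\Gamma_k$ we have $\sigma_k=0$.
\end{itemize}

Multiplying $u$ by a positive constant affects none of our conclusions. So from now on we fix a positive $f\in C^\infty(\C^n)$ and work with the admissible solutions of
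\begin{equation}\label{eq:D}
F(\nabla^2u)=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}

\subsection{Solutions on convex domains}\label{sec:sol}

We rely on the following existence theorem. It goes back to \cite{CKNS} for $k=n$ on strongly pseudoconvex domains.

\begin{theorem}[Li \cite{Li}; Collins and Picard \cite{CP}]\label{thm:exist}
Let $\Omega\subset\C^n$ be a bounded domain with smooth boundary. Suppose that some $\underline u\in C^\infty(\bar\Omega)$ is admissible on $\bar\Omega$, satisfies $F(\nabla^2\underline u)\ge f$, and vanishes on $\partial\Omega$. Then \eqref{eq:D} has a unique admissible solution $u\in C^\infty(\bar\Omega)$.
\end{theorem}

Such a solution has $\Delta u>0$. Hence $u<0$ in $\Omega$, and $\nabla u\ne0$ on $\partial\Omega$ by Hopf's lemma. For $\Omega\in\cK^+$, the theorem applies with $\underline u$ a large multiple of a uniformly convex defining function. We call the solution $u_\Omega$ and extend it by zero to $\C^n$.

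\begin{lemma}\label{lem:stab}
The map $\Omega\mapsto u_\Omega\in C(\C^n)$ extends to $\cK$, with $u_\Omega=0$ outside $\Omega$, in such a way that
\begin{equation}\label{eq:stab}
\sup|u_\Omega-u_{\Omega'}|\le C_R\,d_H(\Omega,\Omega')^{1/k}\qquad\text{for }\Omega,\Omega'\subset B_R .
\end{equation}
Moreover, let $\Omega\in\cK$, let $D\subset\Omega$ be open, and let $\phi\in C^2(D)\cap C(\bar D)$.
\begin{enumerate}
\item[(a)] If $\phi$ is admissible with $F(\nabla^2\phi)\ge f$ in $D$, and $\phi\le u_\Omega$ on $\partial D$, then $\phi\le u_\Omega$ in $D$.
\item[(b)] If $F(\nabla^2\phi)\le f$ at each point of $D$ where $\phi$ is admissible, and $\phi\ge u_\Omega$ on $\partial D$, then $\phi\ge u_\Omega$ in $D$.
\end{enumerate}
In particular, any admissible solution of \eqref{eq:D} in $C^2(\Omega)\cap C(\bar\Omega)$ equals $u_\Omega$.
\end{lemma}

\begin{proof}
Let $\phi_1$ and $\phi_2$ satisfy the differential conditions in (a) and (b), respectively. At a local maximum of $\phi_1+\epsilon|z|^2-\phi_2$ with $\epsilon>0$, the function $\phi_2$ would be admissible with $F(\nabla^2\phi_2)>f$. So there is no such point, and
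\begin{equation}\label{eq:comp}
\sup_D(\phi_1-\phi_2)=\max_{\partial D}(\phi_1-\phi_2).
\end{equation}

Now let $\Omega\in\cK^+$ with $\Omega\subset B_R$, and let $z_0\in\Omega$. Denote by $t$ the distance to the supporting hyperplane at a boundary point nearest to $z_0$. The function
\[
\epsilon(|z|^2-R^2)+\epsilon^{1-k}\Big(\sup_{B_R}f\Big)\,t(t-2R)
\]
is nonpositive on $\bar\Omega$, is admissible, and satisfies $F\ge f$. By \eqref{eq:comp} it lies below $u_\Omega$. Choosing $\epsilon=t(z_0)^{1/k}$ gives
\[
|u_\Omega(z_0)|\le C_R\dist(z_0,\partial\Omega)^{1/k}.
\]
If also $\Omega'\in\cK^+$ and $z\in\Omega\setminus\Omega'$, then separating $z$ from $\Omega'$ by a hyperplane shows that $\dist(z,\partial\Omega)\le d_H(\Omega,\Omega')$. Hence the bound \eqref{eq:stab} holds outside $\Omega\cap\Omega'$. By \eqref{eq:comp} it holds inside as well.

Since $\cK^+$ is dense, the map extends to $\cK$ by continuity. Approximation from inside shows that $u_\Omega=0$ outside $\Omega$. Finally, (a) and (b) follow by applying \eqref{eq:comp} to $\phi$ and $u_{\Omega_j}$, where $\Omega_j\in\cK^+$, $\Omega_j\supset\Omega$ and $\Omega_j\to\Omega$.
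\end{proof}

\subsection{A linear algebra lemma}

The next lemma is due to Chen, Li and Ma \cite[Section 3]{CLM}; its real version is in \cite{LMQS}. To keep the paper self-contained we give a short proof, in which Pick functions replace the convexity theory of hyperbolic polynomials.

\begin{lemma}\label{lem:inverse}
Let $k=2\le n$, $p\in\R^{2n}$ and $c>0$. The set $\mathcal S(p,c)$ of real symmetric matrices $N>0$ with $F(N^{-1}-p\otimes p)\le c$ is convex.
\end{lemma}

\begin{proof}
Write $\cC(p\otimes p)=|p|^2ee^*$ with a unit vector $e\in\C^n$. For a complex $n\times n$ matrix $A$, put $l(A)=\tr A-e^*Ae$. Since $2\sigma_2(A)=(\tr A)^2-\tr(A^2)$, we have
\begin{equation}\label{eq:rankone}
\sigma_2(A+\omega ee^*)=\sigma_2(A)+\omega\,l(A),\qquad\omega\in\C .
\end{equation}
With $A=\cC(N^{-1})$, define
\[
\varphi_1(N)=\frac1{l(A)},\qquad\varphi_2(N)=\frac{l(A)}{\sigma_2(A)} .
\]
These are rational functions, homogeneous of degree one and positive for $N>0$. The set $\mathcal S(p,c)$ is given by $1/\varphi_2-c\varphi_1\le|p|^2$. So it suffices to show that $\varphi_1$ and $\varphi_2$ are concave on $\{N>0\}$.

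Let $N_0,N_1>0$ and $N=N_0+\zeta N_1$ with $\im\zeta>0$. For matrices write $\im A=(A-A^*)/(2\ii)$. Since $\im N>0$, the matrix $N$ is invertible and $\im N^{-1}<0$. Hence $\im A<0$ and $\im l(A)<0$, so $\im\varphi_1(N)>0$.

On Hermitian matrices, $\sigma_2$ is a nondegenerate quadratic form with exactly one positive direction. If $A_1,A_2$ are Hermitian and $A_2<0$, then $\sigma_2(A_2)>0$ and
\[
\sigma_2(A_1+\ii A_2)=\sigma_2(A_1)-\sigma_2(A_2)+2\ii\,\sigma_2(A_1,A_2)\ne0,
\]
because $\sigma_2(A_1,A_2)=0$ forces $\sigma_2(A_1)\le0$. Therefore \eqref{eq:rankone} has no zero with $\im\omega\le0$. Its zero is $\omega=-1/\varphi_2(N)$, so $\im\varphi_2(N)>0$.

Thus, for $\varphi=\varphi_1$ or $\varphi_2$, the rational function $r(\zeta)=\varphi(N_0+\zeta N_1)$ maps the upper half-plane into itself, and it is real and finite on $[0,\infty)$. Such a function has the form
\[
r(\zeta)=\alpha+\beta\zeta-\sum_j\frac{c_j}{\zeta+a_j},\qquad a_j,c_j>0 .
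\]
Homogeneity gives $\beta=\varphi(N_1)$. Hence
\[
\varphi(N_0+N_1)=r(1)\ge r(0)+\beta=\varphi(N_0)+\varphi(N_1),
\]
and $\varphi$ is concave.
\end{proof}

\section{Power convexity: the case $k=2$}\label{sec:two}

In this section $k=2$ and $f\equiv1$. We set $w_\Omega=\sqrt{-2u_\Omega}$. Where $u=-w^2/2$ is smooth and negative,
\begin{equation}\label{eq:w}
\nabla^2u=-w\nabla^2w-\nabla w\otimes\nabla w .
\end{equation}

\subsection{A pointwise Brunn-Minkowski inequality}

The following argument is a form of the convex envelope method of \cite{ALL,Sa}.

\begin{theorem}\label{thm:BM}
Let $\Omega_0,\Omega_1\in\cK$, $0<\lambda<1$ and $\Omega_\lambda=(1-\lambda)\Omega_0+\lambda\Omega_1$. Then for all $z_0\in\Omega_0$ and $z_1\in\Omega_1$,
\[
w_{\Omega_\lambda}\big((1-\lambda)z_0+\lambda z_1\big)\ge(1-\lambda)w_{\Omega_0}(z_0)+\lambda w_{\Omega_1}(z_1).
\]
In particular, $w_\Omega$ is concave in $\Omega$ for every $\Omega\in\cK$.
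\end{theorem}

\begin{proof}
By \eqref{eq:stab}, we may assume that $\Omega_0,\Omega_1\in\cK^+$, and we may replace $\Omega_\lambda$ on the left by a domain $\Omega'\in\cK^+$ containing $\bar\Omega_\lambda$. Write $w_j=w_{\Omega_j}$ and $w'=w_{\Omega'}$. Let $K_j$ be the convex hull of the graph of $w_j$ over $\bar\Omega_j$, and put
\[
K=(1-\lambda)K_0+\lambda K_1,\qquad\theta=\max_{(q,a)\in K}\frac a{w'(q)}>0 .
\]
We must show that $\theta\le1$.

Let $(q,a)$ be a maximum point and $p=\theta\nabla w'(q)$. We can write $(q,a)$ as a finite convex combination $\sum_i\mu_i(q_i,a_i)$, where $\mu_i>0$, $q_i\in\bar\Omega_{j(i)}$ and $a_i=w_{j(i)}(q_i)$, and where the indices with $j(i)=1$ have total weight $\lambda$.

For $z\in\bar\Omega_{j(i)}$ and $0<r\le\mu_i$, moving the weight $r$ from $q_i$ to $z$ produces another point of $K$. Thus
\[
a+r\big(w_{j(i)}(z)-a_i\big)\le\theta w'\big(q+r(z-q_i)\big).
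\]
Letting $r\to0$ gives $w_{j(i)}(z)\le a_i+p\cdot(z-q_i)$ on $\bar\Omega_{j(i)}$. By Hopf's lemma $w_{j(i)}$ has infinite slope at the boundary, so $q_i$ is an interior point. It follows that
\[
a_i>0,\qquad\nabla w_{j(i)}(q_i)=p,\qquad H_i:=-\nabla^2w_{j(i)}(q_i)\ge0 .
\]

For small vectors $\xi_i$ we have $\sum\mu_iw_{j(i)}(q_i+\xi_i)\le\theta w'(q+\sum\mu_i\xi_i)$, with equality when all $\xi_i$ vanish. With $H'=-\theta\nabla^2w'(q)$, this gives the inequality of quadratic forms
\[
H'\Big[\sum\mu_i\xi_i\Big]\le\sum\mu_iH_i[\xi_i].
\]
Put $N_i=(H_i+\epsilon I)^{-1}$ and $N=\sum\mu_iN_i$. The choice $\xi_i=N_iN^{-1}\xi$ shows that $H'\le N^{-1}$.

By \eqref{eq:w}, $F(a_iH_i-p\otimes p)=1$. Hence $N_i/a_i\in\mathcal S(p,c_\epsilon)$ for all $i$, where $c_\epsilon\to1$ as $\epsilon\to0$. By Lemma \ref{lem:inverse},
\[
\frac Na=\sum_i\frac{\mu_ia_i}a\,\frac{N_i}{a_i}\in\mathcal S(p,c_\epsilon).
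\]
On the other hand, \eqref{eq:w} and $a=\theta w'(q)$ give
\[
aN^{-1}-p\otimes p\ge aH'-p\otimes p=\theta^2\nabla^2u_{\Omega'}(q).
\]
Since $u_{\Omega'}$ is admissible, we conclude that $\theta^4\le F(aN^{-1}-p\otimes p)\le c_\epsilon$. Letting $\epsilon\to0$ finishes the proof.
\end{proof}

\subsection{Strict convexity}

We use the level-set form of the constant rank theorem.

\begin{theorem}[Bian and Guan {\cite[Theorem 1.2]{BG10}}]\label{thm:BG}
Let $v$ be a smooth convex solution of $\mathcal F(\nabla^2v,\nabla v,v)=0$ in a domain, with $\mathcal F$ smooth and with the values of $v$ in an open interval $J$. Assume that $\mathcal F$ is elliptic along $v$ and that $\mathcal F(0,\nabla v,v)\ne0$ at every point. Assume also that for each $p$ the set
\[
\{(N,a):N>0,\ a\in J,\ \mathcal F(N^{-1},p,a)\le0\}
\]
is convex. Then $\nabla^2v$ has constant rank.
\end{theorem}

\begin{corollary}\label{cor:strict}
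If $\Omega\in\cK$ and $u_\Omega$ is a smooth admissible solution in $\Omega$, then $\nabla^2w_\Omega<0$ in $\Omega$.
\end{corollary}

\begin{proof}
The function $v=-w_\Omega$ is negative, and it is convex by Theorem \ref{thm:BM}. By \eqref{eq:w} it solves the equation given by
\[
\mathcal F(H,p,a)=F(-aH-p\otimes p)-1,\qquad a\in J=(-\infty,0).
\]
Admissibility gives ellipticity. Since $\cC(p\otimes p)$ has rank at most one, $\mathcal F(0,p,a)=-1$. The set in Theorem \ref{thm:BG} is $\{(N,a):a<0,\ N/|a|\in\mathcal S(p,1)\}$. This is the cone over a convex set, so it is convex. Hence $\nabla^2v$ has constant rank.

For small $\epsilon>0$, the function $w_\Omega+\epsilon|z|^2$ attains its maximum over $\bar\Omega$ at an interior point. There $\nabla^2v\ge2\epsilon I$, so the rank is $2n$.
\end{proof}

\section{Loss of convexity: the case $k\ge3$}\label{sec:three}

In this section $3\le k\le n$ and $f$ is any positive smooth function. We write
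\[
z=(z',z'',z_n)\in\C^{k-1}\times\C^{n-k}\times\C,\qquad x=\re z',\qquad t=\re z_n .
\]
The other $2n-k$ real coordinates form a vector $y$, whose first entry is $s=\im z_1$. If $k=n$, the block $z''$ is absent.

\subsection{Choice of a reference domain}

\begin{lemma}\label{lem:base}
There is a dense set of smooth domains $\Omega_0\in\cK$ with the following properties, after a translation and for some $\kappa>0$.
\begin{enumerate}
\item[(a)] $\Omega_0\subset\{t>\kappa|x|^2/2\}$, and these two sets coincide near the origin.
\item[(b)] $u_{\Omega_0}$ belongs to $C^\infty(\bar\Omega_0)$ and is an admissible solution of \eqref{eq:D}.
\end{enumerate}
\end{lemma}

\begin{proof}
Any given $\Omega\in\cK$ can be approximated by a bounded domain $\{\rho_1<0\}$ with $\rho_1\in C^\infty(\C^n)$ and $\nabla^2\rho_1>0$. For instance, mollify a gauge function of $\Omega$, subtract $1$, and add a small multiple of $|z|^2$. Place the origin at a point of $\{\rho_1<0\}$ where $t$ is very close to its infimum. Let $\rho_2=\kappa|x|^2/2-t$ with $\kappa>0$ small. Then $\{\max(\rho_1,\rho_2)<0\}$ is still close to $\Omega$.

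Take a small $\nu\in(0,|\rho_1(0)|)$ and a smooth even convex function $\chi$ with $\chi(r)=|r|$ for $|r|\ge\nu$. Define
\[
\rho=\tfrac12\big(\rho_1+\rho_2+\chi(\rho_1-\rho_2)\big),\qquad\Omega_0=\{\rho<0\}.
\]
Then $0\le\rho-\max(\rho_1,\rho_2)\le\nu$, and $\rho=\rho_2$ near the origin. So $\Omega_0$ is close to $\Omega$ and satisfies (a).

With $\vartheta=\frac12(1+\chi'(\rho_1-\rho_2))\in[0,1]$, we have
\[
\nabla\rho=\vartheta\nabla\rho_1+(1-\vartheta)\nabla\rho_2,\qquad\nabla^2\rho\ge\vartheta\nabla^2\rho_1+(1-\vartheta)\nabla^2\rho_2 .
\]
Thus $\rho$ is convex. It takes negative values, so $\partial\Omega_0$ is smooth. Where $\vartheta>0$, the matrix $\cC(\nabla^2e^\rho)$ is positive definite. Where $\vartheta=0$,
\[
\cC(\nabla^2e^\rho)\ge e^\rho\big(\kappa\diag(I_{k-1},0)+\zeta\zeta^*\big),\qquad\zeta=(\kappa x,0,-1),
\]
and the right-hand side is positive semidefinite of rank $k$. So $e^\rho$ is admissible everywhere. Theorem \ref{thm:exist} applies with $\underline u$ a large multiple of $e^\rho-1$, and (b) follows with Lemma \ref{lem:stab}.
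\end{proof}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:local}
Let $\Omega_0$ be as in Lemma \ref{lem:base}. There are a constant $c_0>0$ and, for all small $\delta>0$, domains $\Omega_\delta\in\cK$ and points $P_\delta\in\Omega_\delta$ such that $\Omega_\delta\to\Omega_0$ and $u_{\Omega_\delta}(P_\delta)\to0$ as $\delta\to0$, and
\[
\inf_\Pi u_{\Omega_\delta}\le u_{\Omega_\delta}(P_\delta)-c_0\delta^2
\]
for every complex affine hyperplane $\Pi$ through $P_\delta$.
\end{theorem}

We are free to dilate the domain, to make a unitary change of coordinates, and to multiply solutions by a positive constant. These operations only replace $f$ by another positive smooth function. We may therefore assume that $\kappa=1$ and that $u_0=u_{\Omega_0}$ satisfies $|\nabla u_0(0)|=1$. Put
\[
d(z)=t-\tfrac12|x|^2,\qquad f_0=f(0).
\]
Near the origin,
\begin{equation}\label{eq:u0}
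u_0=-a\,d,\qquad a\text{ smooth up to the boundary},\quad a(0)=1 .
\end{equation}
For $z\in\Omega_0$, lowering $t$ by $d(z)$ gives a point outside $\Omega_0$. Since $u_0$ is Lipschitz, this yields
\begin{equation}\label{eq:lip}
0\le-u_0\le Cd\le Ct\qquad\text{in }\bar\Omega_0 .
\end{equation}

By \eqref{eq:u0}, in blocks corresponding to $(z',z'',z_n)$,
\begin{equation}\label{eq:A0}
A_0:=\cC(\nabla^2u_0(0))=
\begin{pmatrix}
I&0&\beta+\ii\gamma\\
0&0&b\\
(\beta+\ii\gamma)^*&b^*&c
\end{pmatrix}\in\Gamma_k,
\end{equation}
for some $\beta,\gamma\in\R^{k-1}$, $b\in\C^{n-k}$ and $c\in\R$. These quantities depend on the global shape of $\Omega_0$, and we need no information about them. After a real rotation of $z'$, we may assume that $\gamma$ is parallel to the first axis. Then we can define $B$ and numbers $\lambda_j>0$ by
\[
B=\gamma\gamma^T+|b|^2I,\qquad\Lambda=f_0I+B=\diag(\lambda_1^2,\dots,\lambda_{k-1}^2).
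\]

\subsection{A model problem on the half-space}

For a function $\Phi(X,T)$ on $\R^{k-1}\times\R$, let $A[\Phi]$ be the sum of $A_0$ and the matrix $\cC(\nabla^2_z[\Phi(x+\beta t,t)])$. With $S=I+\Phi_{XX}$, this is the Hermitian matrix
\[
A[\Phi]=
\begin{pmatrix}
S&0&S\beta+\Phi_{XT}+\ii\gamma\\
0&0&b\\
*&b^*&c+\beta^T\Phi_{XX}\beta+2\beta\cdot\Phi_{XT}+\Phi_{TT}
\end{pmatrix}.
\]
It depends only on $\nabla^2\Phi$. Fix $\epsilon_0>0$ so small that $|\nabla^2\Phi|\le\epsilon_0$ implies $A[\Phi]\in\Gamma_k$, $S>0$ and $\det S\ge1/2$.

\begin{lemma}\label{lem:G}
If $|\nabla^2\Phi|\le\epsilon_0$, then $\sigma_k(A[\Phi])=f_0+G[\Phi]\det S$, where
\begin{equation}\label{eq:G}
G[\Phi]=\Phi_{TT}-\Phi_{XT}^TS^{-1}\Phi_{XT}+\tr\big(B(I-S^{-1})\big)+f_0\Big(1-\frac1{\det S}\Big).
\end{equation}
Moreover, with $L\Phi=\Phi_{TT}+\sum_j\lambda_j^2\Phi_{X_jX_j}$,
\begin{equation}\label{eq:Gexp}
G[\Phi]=L\Phi-|\Phi_{XT}|^2-\tr(\Lambda\Phi_{XX}^2)-f_0\,\sigma_2(\Phi_{XX})+O(|\nabla^2\Phi|^3).
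\end{equation}
\end{lemma}

\begin{proof}
We sum the principal minors of size $k$. A nonzero one must contain the last index and at most one index of the block $z''$. The minors with one such index add up to $-|b|^2\det S\,\tr S^{-1}$. The minor with none is computed by a Schur complement, using
\begin{multline*}
(S\beta+\Phi_{XT}+\ii\gamma)^*S^{-1}(S\beta+\Phi_{XT}+\ii\gamma)\\
=\beta^TS\beta+2\beta\cdot\Phi_{XT}+\Phi_{XT}^TS^{-1}\Phi_{XT}+\gamma^TS^{-1}\gamma .
\end{multline*}
Altogether,
\[
\sigma_k(A[\Phi])=\det S\,\Big(c-|\beta|^2+\Phi_{TT}-\Phi_{XT}^TS^{-1}\Phi_{XT}-\tr(BS^{-1})\Big).
\]
Taking $\Phi=0$ gives $c-|\beta|^2=f_0+\tr B$, and \eqref{eq:G} follows. For \eqref{eq:Gexp}, put $W=\Phi_{XX}$ and use
\[
S^{-1}=I-W+W^2+O(|W|^3),\qquad\frac1{\det S}=1-\tr W+\tr(W^2)+\sigma_2(W)+O(|W|^3).\qedhere
\]
\end{proof}

We now write down an approximate solution of $G=0$ on $\{T\ge0\}$ that depends on a parameter $\tau$. The hypothesis $k\ge3$ enters here, since we need two tangential variables. Define
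\begin{align*}
\psi(X,T)&=e^{-T}\Big(\lambda_1^2\cos\frac{X_1}{\lambda_1}+\lambda_2^2\cos\frac{X_2}{\lambda_2}\Big),\\
E(X,T)&=f_0\Big(\frac1{20}+\big(e^{-2T}-e^{-\sqrt2\,T}\big)\cos\frac{X_1}{\lambda_1}\cos\frac{X_2}{\lambda_2}\Big),\\
\eta(X,T,\tau)&=1+\tau\psi+\frac{\tau^2}2\big(|\psi_X|^2+E\big).
\end{align*}
The operators $G$ and $\nabla^2_{X,T}$ act on $\eta$ with $\tau$ held fixed.

\begin{proposition}\label{prop:model}
There are constants $\tau_0\in(0,1)$ and $C_0>0$ such that the following hold for $T\ge0$ and $|\tau|\le\tau_0$.
\begin{enumerate}
\item[(a)] $\frac12\le\eta\le\frac32$, $\ |\nabla^2_{X,T}\eta|\le\epsilon_0/2$, and $|G[\eta]|\le C_0|\tau|^3e^{-T}$.
\item[(b)] The function $g(X,\tau)=\frac12|X|^2+\eta(X,0,\tau)$ is convex on $\{|\tau|\le\tau_0\}$. It has a convex extension $\bar g$ to $\R^{k-1}\times\R$ with
\[
\bar g(X,\tau)\le\tfrac12|X|^2+C(1+|\tau|)\qquad\text{for all }(X,\tau).
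\]
\item[(c)] $\eta(0,1,\tau)+\eta(0,1,-\tau)-2\eta(0,1,0)\le-f_0\tau^2/20$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $L\psi=0$, and therefore
\[
\tfrac12L|\psi_X|^2=|\psi_{XT}|^2+\tr(\Lambda\psi_{XX}^2).
\]
A direct computation gives
\[
LE=2f_0\,e^{-2T}\cos\frac{X_1}{\lambda_1}\cos\frac{X_2}{\lambda_2}=2f_0\,\sigma_2(\psi_{XX}),
\]
which is \eqref{eq:key}. So when $\eta$ is inserted in \eqref{eq:Gexp}, the terms of order $\tau$ and $\tau^2$ cancel. The functions $\psi$ and $|\psi_X|^2+E$ are bounded, and their second derivatives are $O(e^{-T})$. This proves (a) for small $\tau_0$.

(b) At $\tau=0$, the Hessian of $g$ is the quadratic form
\[
(\xi,r)\mapsto|\xi+r\psi_X(X,0)|^2+\frac{f_0}{20}\,r^2 .
\]
It is positive definite, uniformly in $X$. The third derivatives of $g$ are bounded, so $g$ is convex on the strip if $\tau_0$ is small.

Let $\bar g$ be the supremum of the tangent affine functions of $g$ at the points of the strip. It is convex and equals $g$ on the strip. The value at $(X,\tau)$ of the tangent function at $(X',\tau')$ is at most $g(X,\tau')+|g_\tau(X',\tau')|\,|\tau-\tau'|$. Since $g_\tau$ is bounded on the strip, the stated bound follows.

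(c) Since $\psi_X(0,1)=0$, the left-hand side equals
\[
\tau^2E(0,1)=f_0\tau^2\Big(\frac1{20}+e^{-2}-e^{-\sqrt2}\Big),
\]
and $e^{-\sqrt2}-e^{-2}=0.107\ldots>1/10$.
\end{proof}

\subsection{Estimates for the perturbed solution}

For small $\delta>0$, put $\ell=\delta^{2/3}$ and
\[
\Omega_\delta=\Omega_0\cap\big\{t>\delta^2\,\bar g(x/\delta,\,s/\ell)\big\},\qquad u_\delta=u_{\Omega_\delta}.
\]
The set $\Omega_\delta$ is open and convex. By Proposition \ref{prop:model}(b),
\begin{equation}\label{eq:incl}
\Omega_0\cap\big\{d>C\delta^2(1+|s|/\ell)\big\}\subset\Omega_\delta\subset\Omega_0 .
\end{equation}
Hence $\Omega_\delta\in\cK$ and $\Omega_\delta\to\Omega_0$ as $\delta\to0$.

The first estimate shows that the distant part of the perturbation has little effect near the origin.

\begin{lemma}\label{lem:global}
There is a constant $C$ independent of $\delta$ such that
\[
0\le u_\delta-u_0\le C\delta^2\Big(1+\frac{|s|}\ell+\frac t\ell\log\frac1\ell\Big)\qquad\text{in }\bar\Omega_\delta .
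\]
\end{lemma}

\begin{proof}
The lower bound follows from Lemma \ref{lem:stab}(a). For the upper bound, let $\mathcal L$ be the linearization of $F$ at $u_0$. It is uniformly elliptic on $\bar\Omega_0$ and has no lower order terms. The function $U=-u_0$ satisfies $\mathcal LU=-kf$, and $U+|\nabla U|^2$ has a positive lower bound on $\bar\Omega_0$. With $m=3(1+\max U)$, define
\[
h_1=\sqrt{\ell^2+s^2+U^2},\qquad h_2=\int_0^U\log\frac m{\ell+r}\,dr .
\]

As a function of $(s,U)$, $h_1$ is increasing in $U$ and has Hessian bounded by $1/h_1$. Since $\mathcal Ls=0$ and $\mathcal LU<0$, we get
\[
\mathcal Lh_1\le\frac C{\ell+U}.
\]
Next, $\log\frac m{\ell+U}\ge1\ge\frac U{\ell+U}$. So there are $c_1,c_2>0$, independent of $\delta$, with
\[
\mathcal Lh_2\le-kf\log\frac m{\ell+U}-\frac{c_1|\nabla U|^2}{\ell+U}\le-\frac{c_2}{\ell+U}.
\]
Thus $h=h_1+C_1h_2$ satisfies $\mathcal Lh\le0$ for a fixed large $C_1$. By \eqref{eq:lip}, we also have
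\[
\tfrac12(\ell+|s|)\le h\le\ell+|s|+Ct\log(1/\ell).
\]

Let $\phi=u_0+C_2\delta^2h/\ell$. Since $\mathcal L(\phi-u_0)\le0$, the concavity of $\sigma_k^{1/k}$ gives $F(\nabla^2\phi)\le f$ wherever $\phi$ is admissible. On $\partial\Omega_\delta$, \eqref{eq:lip} and \eqref{eq:incl} give $U\le C\delta^2(1+|s|/\ell)$. So $\phi\ge0$ there for a fixed large $C_2$. Lemma \ref{lem:stab}(b) now yields $u_\delta\le\phi$.
\end{proof}

We introduce the rescaled coordinates
\[
X=\frac{x+\beta t}\delta,\qquad T=\frac t\delta,\qquad Y=\frac y\ell,\qquad\tau=Y_1=\frac s\ell .
\]
We also fix a number $\mu>0$, independent of $\delta$, such that
\begin{equation}\label{eq:mu}
2\mu\le\tau_0,\qquad8C_0\mu^3\le\epsilon_0/4,\qquad32C_0\mu\le f_0/40 .
\end{equation}
The second estimate identifies $u_\delta-u_0$ with the model.

\begin{proposition}\label{prop:approx}
Let $\tau_*\in\{0,\mu,-\mu\}$ and $Y_*=(\tau_*,0,\dots,0)$. Let $Q_\delta$ be points whose rescaled coordinates $(X,T,Y)$ tend to $(0,1,Y_*)$ as $\delta\to0$. Then $Q_\delta\in\Omega_\delta$ for small $\delta$, and
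\[
\limsup_{\delta\to0}\Big|\frac{u_\delta(Q_\delta)-u_0(Q_\delta)}{\delta^2}-\eta(0,1,\tau_*)\Big|\le8C_0\mu^3 .
\]
\end{proposition}

\begin{proof}
The points $Q_\delta$ tend to the origin, with $d(Q_\delta)/\delta\to1$ and $s/\ell$ bounded. So $Q_\delta\in\Omega_\delta$ by \eqref{eq:incl}.

Fix a large number $R$ and consider
\[
D=\Omega_\delta\cap\big\{|X|<R^2,\ T<R,\ |Y-Y_*|<\mu\big\}.
\]
Below, $o(1)$ denotes a quantity that tends to zero uniformly on $\bar D$ as $\delta\to0$ with $R$ fixed. On $\bar D$ we have $T\ge0$, $|\tau|\le2\mu$ and $|z|=o(1)$. Moreover,
\[
\frac t\ell\log\frac1\ell\le R\,\delta^{1/3}\log\frac1\ell=o(1).
\]
By Lemma \ref{lem:global}, there is a constant $C_*\ge1$, \emph{independent of $R$}, such that for small $\delta$
\begin{equation}\label{eq:Cstar}
\big|\delta^{-2}(u_\delta-u_0)-\eta\big|\le C_*\qquad\text{on }\bar D .
\end{equation}
Define
\[
\omega=8C_0\mu^3(1-e^{-T})+C_*\Big(\frac{|X|^2}{R^4}+\frac{T(2R-T)}{R^2}+\frac{|Y-Y_*|^2}{\mu^2}\Big)+\frac1R,
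\]
and $\phi_\pm=u_0+\delta^2(\eta\pm\omega)$. We claim that $\phi_-\le u_\delta\le\phi_+$ in $D$ for small $\delta$.

\emph{Step 1: the differential inequalities.} We have
\[
\omega_{TT}=-8C_0\mu^3e^{-T}-2C_*R^{-2},\qquad\omega_{XT}=0,\qquad\omega_{XX}=2C_*R^{-4}I .
\]
By \eqref{eq:mu} and Proposition \ref{prop:model}(a), $|\nabla^2_{X,T}(\eta\pm\omega)|\le\epsilon_0$ for large $R$. The expression \eqref{eq:G} is affine in $\Phi_{TT}$ with coefficient one, and it is Lipschitz in $\Phi_{XX}$. Hence, for large $R$,
\[
\pm G[\eta\pm\omega]\le C_0(2\mu)^3e^{-T}+\omega_{TT}+CC_*R^{-4}\le-C_*R^{-2}.
\]
By Lemma \ref{lem:G}, the matrices $A[\eta\pm\omega]$ lie in a compact subset of $\Gamma_k$ and satisfy
\[
\pm\big(\sigma_k(A[\eta\pm\omega])-f_0\big)\le-\tfrac12C_*R^{-2}.
\]
In the $z$-Hessian of $\delta^2(\eta\pm\omega)$, each term containing a $Y$-derivative carries a factor $\delta/\ell$ or $(\delta/\ell)^2$. Also $\nabla^2u_0=\nabla^2u_0(0)+o(1)$ and $f=f_0+o(1)$. Therefore
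\[
\cC(\nabla^2\phi_\pm)=A[\eta\pm\omega]+o(1).
\]
For small $\delta$, both $\phi_\pm$ are thus admissible in $D$, and $F(\nabla^2\phi_+)<f<F(\nabla^2\phi_-)$.

\emph{Step 2: the boundary values.} At points of $\partial D$ where $|X|=R^2$, $T=R$ or $|Y-Y_*|=\mu$, we have $\omega\ge C_*$. There \eqref{eq:Cstar} gives $\phi_-\le u_\delta\le\phi_+$.

The other points of $\partial D$ lie on $\partial\Omega_\delta$. Near the origin $\Omega_0=\{d>0\}$, and for $|\tau|\le\tau_0$ we have $\bar g=g$ and $\eta\ge1/2$. So these points satisfy
\[
d=\delta^2\eta(x/\delta,0,\tau).
\]
Since $x/\delta$ is bounded on $\bar D$, it follows that $T=o(1)$ and $X=x/\delta+o(1)$ at these points. Using $u_\delta=0$ and \eqref{eq:u0}, we find
\[
\delta^{-2}(u_\delta-u_0)=a\,\eta(x/\delta,0,\tau)=\eta(X,T,\tau)+o(1).
\]
As $\omega\ge1/R$, we again have $\phi_-\le u_\delta\le\phi_+$ for small $\delta$.

The claim now follows from Lemma \ref{lem:stab}. Evaluating at $Q_\delta$ shows that the upper limit in the statement is at most
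\[
\omega(0,1,Y_*)\le8C_0\mu^3+\frac{2C_*+1}R .
\]
It remains to let $R\to\infty$.
\end{proof}

\subsection{Complex hyperplanes}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $P_\delta=(-\delta\beta,0,\delta)$, which has rescaled coordinates $(X,T,Y)=(0,1,0)$. Consider the points $z$ with $|z-P_\delta|\le\delta$ and $t\ge\delta$. For small $\delta$ they lie in $\Omega_\delta$, by \eqref{eq:incl}. By \eqref{eq:u0} and Lemma \ref{lem:global}, they satisfy
\begin{equation}\label{eq:crude}
|u_\delta(z)+t|\le C_3\delta^2
\end{equation}
with $C_3$ independent of $\delta$. In particular, $u_\delta(P_\delta)\to0$.

Let $\Pi$ be a complex hyperplane through $P_\delta$. It contains a complex line $P_\delta+\C\xi$ with $\xi=(\xi_1,0,\dots,0,\xi_n)$ and $|\xi|=1$. After multiplying $\xi$ by a phase, we may assume that $\xi_n$ is real and nonnegative.

\emph{Case 1: $\xi_n\ge(2C_3+1)\delta$.} The point $Q=P_\delta+\delta\xi$ lies on $\Pi$, and \eqref{eq:crude} gives
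\[
u_\delta(Q)-u_\delta(P_\delta)\le-\delta\xi_n+2C_3\delta^2\le-\delta^2 .
\]

\emph{Case 2: $\xi_n<(2C_3+1)\delta$.} Now $|\xi_1|\ge1/2$ for small $\delta$. Put
\[
e=\ii\,\mu\ell\,\xi/\xi_1=\big(\ii\,\mu\ell,\,0,\dots,0,\,O(\delta\ell)\big),\qquad Q_\pm=P_\delta\pm e\in\Pi .
\]
Along the segment $r\mapsto P_\delta+re$, $|r|\le1$, the coordinate $x$ is constant. Hence $d$ is affine in $r$, with $d=O(\delta)$ and $d'=O(\delta\ell)$. The function $a$ in \eqref{eq:u0} has $a'=O(\ell)$ and $a''=O(\ell^2)$. Thus $(ad)''=a''d+2a'd'=O(\delta\ell^2)$, and
\begin{equation}\label{eq:second}
u_0(Q_+)+u_0(Q_-)-2u_0(P_\delta)=O(\delta^{7/3}).
\end{equation}

The rescaled coordinates of $Q_\pm$ are
\[
X=O(\ell),\qquad T=1+O(\ell),\qquad Y=(\pm\mu,0,\dots,0)+O(\delta),
\]
uniformly in $\Pi$. Proposition \ref{prop:approx} holds for every family of such points, so it holds uniformly in $\Pi$. We apply it to $Q_+$, $Q_-$ and $P_\delta$. Together with \eqref{eq:second}, Proposition \ref{prop:model}(c) and \eqref{eq:mu}, it gives
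\begin{align*}
\frac{u_\delta(Q_+)+u_\delta(Q_-)-2u_\delta(P_\delta)}{\delta^2}
&\le-\frac{f_0\mu^2}{20}+32C_0\mu^3+o(1)\\
&\le-\frac{f_0\mu^2}{40}+o(1).
\end{align*}
So for small $\delta$, one of the points $Q_\pm$ satisfies $u_\delta(Q_\pm)\le u_\delta(P_\delta)-f_0\mu^2\delta^2/100$.

The theorem follows with $c_0=\min\{1,\,f_0\mu^2/100\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The convexity of $v$ is part of Theorem \ref{thm:BM}, and the positivity of $\nabla^2v$ is Corollary \ref{cor:strict}. For $\Omega\in\cK^+$, the solution is smooth by Theorem \ref{thm:exist}. For $k=n=2$ we use a theorem of B\l ocki \cite{Bl}: on any bounded convex domain, \eqref{eq:MA} has a plurisubharmonic solution in $C^\infty(\Omega)\cap C(\bar\Omega)$. This solution is admissible, and it equals $u_\Omega$ by Lemma \ref{lem:stab}.

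(ii) Let $\mathcal B_\varepsilon$ be the set of $\Omega\in\cK$ for which there are a point $P$ and a number $c\in(-\varepsilon,0)$ with
\begin{equation}\label{eq:bad}
\sup_{\Pi\ni P}\ \inf_\Pi u_\Omega<c<u_\Omega(P).
\end{equation}
The supremum is over all complex hyperplanes through $P$. For such a domain, $P$ lies outside $\{u_\Omega<c\}$, while every complex hyperplane through $P$ meets this set. So the set is not lineally convex.

Both inequalities in \eqref{eq:bad} survive a uniformly small change of $u_\Omega$. Hence $\mathcal B_\varepsilon$ is open, by \eqref{eq:stab}. For small $\delta$, the domains $\Omega_\delta$ of Theorem \ref{thm:local} belong to $\mathcal B_\varepsilon$, with $P=P_\delta$ and $c=u_{\Omega_\delta}(P_\delta)-c_0\delta^2/2$. So every domain $\Omega_0$ of Lemma \ref{lem:base} lies in the closure of $\mathcal B_\varepsilon$. These domains are dense in $\cK$, and hence so is $\mathcal B_\varepsilon$.
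\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MA}]
Take $k=n$. The set $\mathcal B_1$ is open and dense, and $\cK^+$ is dense, so $\mathcal B_1\cap\cK^+$ is dense in $\cK$. If $\Psi$ is strictly increasing and $\Psi\circ u$ is convex, then all sublevel sets of $u$ are convex. This is impossible for a domain in $\mathcal B_1$.
\end{proof}

\begin{remark}
The exponent $1/2$ in Theorem \ref{thm:main}(i) is sharp for every $n\ge2$, by the cone argument of \cite{Ke,MX,ZZ}. Let $t=\re z_n$, $q=|z|^2-\frac32t^2$ and $\Omega=\{q<0,\ 0<t<1\}$. Since $q$ is strictly plurisubharmonic, Lemma \ref{lem:stab}(a) gives $u_\Omega\ge Cq$ for a large constant $C$. Thus $-u_\Omega=O(t^2)$ along the axis of the cone, and $(-u_\Omega)^\alpha$ is not concave for any $\alpha>1/2$. By \eqref{eq:stab}, for each such $\alpha$ the same is true on nearby strongly convex domains.
\end{remark}

\begin{remark}
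Section \ref{sec:three} also applies to the real equation $\sigma_k(\nabla^2u)=1$ in $\R^N$ when $3\le k\le N-1$. One takes $\cC$ to be the identity and $y\in\R^{N-k}$, so that \eqref{eq:A0} holds with $\gamma=0$ and $b$ real. Existence comes from \cite{CNS}, and the last step uses real hyperplanes and real lines in the $(s,t)$-plane. The conclusion is that the solution has a nonconvex sublevel set for an open and dense set of convex domains. This extends the example of \cite{LMQS} for $(k,N)=(3,4)$.
\end{remark}

\end{document}
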